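\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spherical designs of harmonic index $4$]{A sharp lower bound for spherical designs of harmonic index $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a spherical design of harmonic index $4$ on $S^{n-1}$ has at least $(n-1)(n+2)/2$ points, about three times the Fisher type bound. Equality holds for $n=2,3,4,7,23$, and holds asymptotically along the powers of $4$. For every fixed even $e$, we show that the single harmonic index $2e$ forces $(1-o(1))n^e/e!$ points. We also extend the relative bound of Okuda--Yu, in an asymptotically sharp form, to nearly equiangular lines.
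\end{abstract}
\maketitle

\section{Introduction}

Our aim is to replace the nonexistence theorem for tight spherical designs of harmonic index $4$ by a sharp lower bound (see Theorem \ref{thm:four}), and to extend that bound asymptotically to all indices divisible by $4$ (see Theorem \ref{thm:all}).

Let $S^{n-1}$ be the unit sphere of $\R^n$. Following Bannai--Okuda--Tagami \cite{BOT}, we call a nonempty finite set $X\subset S^{n-1}$ a \emph{harmonic index $t$-design} if every homogeneous harmonic polynomial of degree $t$ sums to zero over $X$. We write $A(n,t)$ for the least cardinality of such a set.

For $t=4$, the Fisher type bound of \cite{BOT} reads
\[
A(n,4)\ge (n+1)(n+2)/6,
\]
and a design attaining it is called \emph{tight}. Okuda--Yu \cite[Theorem 1.1]{OY} proved that this inequality is strict for all $n\ge3$. The value $A(3,4)=5$ was found in \cite{BOT} by a Gr\"obner basis computation. We show that the Fisher type bound is too small by the factor $3(n-1)/(n+1)$.

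\begin{thm}\label{thm:four}
For every $n\ge2$,
\[
A(n,4)\ge \frac{(n-1)(n+2)}{2}.
\]
Equality holds for $n=2,3,4,7,23$, the values being $2,5,9,27,275$. If $n$ is a power of $4$, then $A(n,4)\le n(n+2)/2$. In particular, $\liminf_{n\to\infty}A(n,4)/n^2=1/2$.
\end{thm}

Zhu--Bannai--Bannai--Kim--Yu \cite{ZBBKY} excluded tight designs of harmonic index $6$ and $8$, and of any fixed index $2e\ge6$ in large dimensions. They also computed the asymptotics of the Fisher type bound, which for $t=8$ is about $n^4/3032$. As far as we know, its leading constant has not been improved for any $t\geq4$. For $t=8$ the next theorem gives $n^4/24$.

\begin{thm}\label{thm:all}
Fix $t=2e$ with $t\equiv0\pmod 4$. Then
\[
A(n,t)\ge(1-o(1))\,\frac{n^e}{e!}\qquad(n\to\infty).
\]
\end{thm}

The right-hand side is the asymptotic form of the Delsarte--Goethals--Seidel bound \cite{DGS} for spherical $t$-designs, where all the indices $1,\dots,t$ are imposed.

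Section \ref{sec:main} states the structural result behind Theorem \ref{thm:all} and our extension of the relative bound of \cite{OY}. The proofs occupy Sections \ref{sec:four}--\ref{sec:rel}.

\section{Main results}\label{sec:main}

We denote by $\cH_k$ the space of harmonic forms of degree $k$ on $\R^n$, and by $P^n_k$ the Gegenbauer polynomial with $P_k^n(1)=1$. In particular,
\begin{equation}\label{eq:P4}
P_4^n(s)=\frac{(n+2)(n+4)s^4-6(n+2)s^2+3}{n^2-1}.
\end{equation}
By the addition formula, $X$ has harmonic index $t$ if and only if $\sum_{x,y\in X}P_t^n(\langle x,y\rangle)=0$.

Theorem \ref{thm:all} follows at once from the next result. It says that, in high dimensions, one harmonic index divisible by $4$ forces the even moments of a $t$-design.

\begin{thm}\label{thm:mom}
Fix $t=2e$ with $e\geq2$ even, and let $X\subset S^{n-1}$ be a harmonic index $t$-design. As $n\to\infty$, uniformly in $X$,
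\[
\frac1{|X|^2}\sum_{x,y\in X}\langle x,y\rangle^{2i}=(1+o(1))\frac{(2i-1)!!}{n^i}\qquad(1\le i\le e),
\]
and the restriction map $\cH_e\to\R^X$ has rank $(1-o(1))n^e/e!$.
\end{thm}

Both assertions fail for every odd $e\ge3$ (see Remark \ref{rem:end}).

Okuda--Yu deduced their nonexistence theorem from a relative bound \cite[Theorem 2.1]{OY} on the maximum number $M_\alpha(n)$ of equiangular lines in $\R^n$ with angle $\arccos\alpha$. It concerns dimensions close to $3\alpha^{-2}$, and gives $(1/2+o(1))\alpha^{-4}$ at $n=3\alpha^{-2}-4$. It was sharpened by Yu \cite{Yu} and then by Balla \cite{Balla}, who proved that $M_\alpha(n)\le\max\{\binom{\alpha^{-2}-1}{2},2n\}$. These results assume exact equiangularity. The following inequality holds for arbitrary point sets.

\begin{thm}\label{thm:energy}
Fix $1/3\le\beta\le1$. If $X\subset S^{n-1}$ has $(\beta^2/2+o(1))n^2$ points, then
\[
\frac1{|X|}\sum_{x,y\in X}P_4^n(\langle x,y\rangle)\ge\frac32(1-\beta)^2-o(1)\qquad(n\to\infty).
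\]
For each $\beta$, the constant $\frac32(1-\beta)^2$ is best possible.
\end{thm}

The linear programming argument behind the Fisher type bound gives only $1-3\beta^2$, which is smaller by $(1-3\beta)^2/2$. The endpoint $\beta=1$ corresponds to Theorem \ref{thm:four}. The endpoint $\beta=1/3$ yields a relative bound.

\begin{cor}\label{cor:rel}
Let $\alpha\to0$ and $n\le(3+o(1))\alpha^{-2}$. Suppose that the average of $(\langle x,y\rangle^2/\alpha^2-1)^2$ over the pairs of distinct points of $X\subset S^{n-1}$ tends to $0$. Then
\[
|X|\le(1/2+o(1))\alpha^{-4},
\]
and the constant $1/2$ is best possible.
\end{cor}

This range of $n$ contains that of \cite[Theorem 2.1]{OY}. For exactly equiangular lines we do not improve on \cite{Balla}.

We use no semidefinite programming. Bounding $|X|$ by the rank of a moment matrix is the classical idea behind Sylvester's catalecticant bound and the Fisher inequality for designs; see \cite{DGS,Rez}. Our task is to control this matrix when only one harmonic component is known. The proof of Theorem \ref{thm:energy} uses a variant of Sidelnikov's inequality \cite{Sid}. Large eigenvalues of the Gram matrix are treated separately there, as they are in \cite{Balla}.

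\section{Proof of our bound for harmonic index $4$}\label{sec:four}

Put $V=\R^n$. We write $\E$ for the average over $x\in X$, or over independent $x,x'\in X$. A tensor $T\in V^{\otimes k}$ defines the form $T(y)=\langle T,y^{\otimes k}\rangle$, and we identify forms with symmetric tensors. Then $\cH_k$ consists of the traceless symmetric tensors, and its orthogonal complement among forms consists of the multiples of $|y|^2$. The norm $\|\cdot\|$ is always Euclidean, so for operators it is the Hilbert--Schmidt norm.

For quadratic forms $B_1,\dots,B_4$, expanding the symmetrization gives
\begin{multline}\label{eq:quad}
\langle B_1\cdot B_2,\,B_3\cdot B_4\rangle=\tfrac16\langle B_1,B_3\rangle\langle B_2,B_4\rangle+\tfrac16\langle B_1,B_4\rangle\langle B_2,B_3\rangle\\
+\tfrac23\tr(B_1B_3B_2B_4),
\end{multline}
with products of forms on the left and of matrices in the trace.

The form $F(y)=\E\langle x,y\rangle^t$ satisfies $\langle F,f\rangle=\E f(x)$ for every form $f$ of degree $t$. Hence
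\begin{equation}\label{eq:div}
X\text{ has harmonic index }t\iff |y|^2\text{ divides }F.
\end{equation}
Since $\dim\cH_2=(n-1)(n+2)/2$, the lower bound in Theorem \ref{thm:four} reduces to the following proposition.

\begin{prop}\label{prop:inj}
If $X$ is a harmonic index $4$-design, then no nonzero element of $\cH_2$ vanishes on $X$.
\end{prop}

\begin{proof}
By \eqref{eq:div}, $F(y)=|y|^2Q(y)$ with $Q\succeq0$. Suppose that $Qv=0$ for some $v\ne0$. Then $F(v)=0$, so $v\perp X$. For $x\in X$ we get
\[
F(x)=F(x+v)=(1+|v|^2)Q(x)=(1+|v|^2)F(x),
\]
which is impossible because $F(x)>0$. Thus $Q$ is positive definite. If $H\ne0$ is a traceless symmetric matrix, then \eqref{eq:quad} gives
\[
\E H(x)^2=\langle F,H\cdot H\rangle=\tfrac23\tr(HQH)>0.\qedhere
\]
\end{proof}

For the upper bounds we use three known constructions.

\begin{fact}\label{fact}
\begin{enumerate}
\item \textup{(\cite{BOT})} If $Y\subset S^{n-2}$ is a spherical $4$-design and $P_4^n(r)=0$, then $\{(r,\sqrt{1-r^2}\,y)\mid y\in Y\}$ has harmonic index $4$.
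\item \textup{(\cite{DGS})} There are spherical $4$-designs with $5$, $27$ and $275$ points on $S^1$, $S^5$ and $S^{21}$, respectively.
\item \textup{(\cite{CS,CCKS})} If $d\geq4$ is a power of $4$, then $\R^d$ has $d/2+1$ orthonormal bases such that vectors from different bases have inner product $\pm d^{-1/2}$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Only the upper bounds remain. For $n=2$, take two unit vectors at angle $\pi/4$. For $n=3,7,23$, combine Fact \ref{fact}(1) and (2).

For $n=4$, let $\omega=\exp(2\pi i/3)$ and take the nine points $(a\omega^j,b\omega^k)\in\mathbb C^2$, where $a^2+b^2=1$ and $a^2b^2=1/6$. Then
\[
F(y_1,y_2)=\tfrac38\bigl(a^4|y_1|^4+4a^2b^2|y_1|^2|y_2|^2+b^4|y_2|^4\bigr).
\]
Since $a^4+b^4=4a^2b^2$, this is divisible by $|y_1|^2+|y_2|^2$.

Finally, the union $X_d$ of the bases in Fact \ref{fact}(3) has $d(d+2)/2$ points and satisfies
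\begin{equation}\label{eq:mub}
\E\langle x,x'\rangle^2=\frac1d,\qquad \E\langle x,x'\rangle^4=\frac3{d(d+2)}.
\end{equation}
By \eqref{eq:P4}, it has harmonic index $4$ on $S^{d-1}$.
\end{proof}

\section{Proof of our bound for indices divisible by $4$}\label{sec:all}

Fix an even $e$, put $t=2e$, and consider a sequence of harmonic index $t$-designs with $n\to\infty$. Constants in $O(\cdot)$ depend only on $t$. Terms $o(1)$ may depend on the parameters $K$ and $\varepsilon$ below, which are fixed before $n\to\infty$. For tensors, both symbols refer to the norm.

\subsection{Moment tensors}
We rescale by putting
\[
\xi=n^{1/4}x,\quad u=\langle\xi,\xi'\rangle,\quad m_k=\E\,\xi^{\otimes k},\quad \iota(y)=n^{-1/2}|y|^2,\quad\delta=n^{-1/2}\Delta,
\]
where $\Delta$ is the Laplacian. Thus $\iota(\xi)=1=\|\iota\|$, $\|m_k\|^2=\E u^k$, and $\E T(\xi)=\langle m_k,T\rangle$.

On forms of degree $k$, the operator $\delta/(k(k-1))$ is adjoint to multiplication by $\iota$. In particular, $\delta f=O(\|f\|)$ and $\delta m_k=k(k-1)m_{k-2}$. Leibniz's rule gives
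\begin{equation}\label{eq:leib}
\delta(fg)=f\,\delta g+g\,\delta f+O(n^{-1/2}\|f\|\|g\|),\qquad \|fg\|\le\|f\|\|g\|,
\end{equation}
and, more precisely, $\delta(\iota q)=(2+4\deg q/n)q+\iota\,\delta q$. Hence, if $\iota q$ has degree $k$, then $2\|q\|^2\le\langle q,\delta(\iota q)\rangle=k(k-1)\|\iota q\|^2$. It follows that
\begin{equation}\label{eq:iota}
\|q\|=O(\|\iota q\|),\qquad\|\iota q\|\le\|q\|\le\|\delta(\iota q)\|.
\end{equation}
So every form $f$ lies within $\|\delta f\|$ of a harmonic form.

\begin{lem}\label{lem:bdd}
We have $m_k=O(1)$ for $k\le t$. Every form $f$ of degree $t$ satisfies $\E f(\xi)=O(\|\delta f\|)$.
\end{lem}

\begin{proof}
By the three-term recurrence, $n^{e}P_t^n(u/\sqrt n)$ converges coefficientwise to the monic Hermite polynomial of degree $t$. Its average is zero, so $\E u^t=O(1)$, and the first claim follows. The second holds because $m_t\perp\cH_t$ and $f$ lies within $\|\delta f\|$ of $\cH_t$.
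\end{proof}

Let $\bar m_{2i}$ be the analogue of $m_{2i}$ for the uniform measure on $S^{n-1}$. It is a multiple of $\iota^i$. Explicitly, it is $n^{i/2}/(n(n+2)\cdots(n+2i-2))$ times the sum, over all perfect matchings of the $2i$ indices, of the corresponding products of Kronecker deltas. Therefore:
\begin{itemize}
\item $\|\bar m_{2i}\|^2\to(2i-1)!!$;
\item $\bar m_{2i}\perp\cH_r\otimes\cH_k$ if $r+k=2i$ and $r\ne k$;
\item as an operator on $V^{\otimes i}$, the tensor $\bar m_{2i}$ compresses on $\cH_i$ to the scalar $\gamma_i=(1+o(1))\,i!\,n^{-i/2}$.
\end{itemize}

Let $Z_{2i}$ be the projection of $m_{2i}$ to $\cH_{2i}$. For $i\geq1$, the form $m_{2i}-\bar m_{2i}-Z_{2i}$ is divisible by $\iota$, and $\delta$ maps it to $2i(2i-1)(m_{2i-2}-\bar m_{2i-2})$. By \eqref{eq:iota} and induction, if $Z_{2i}=o(1)$ for $1\le i<j$, then
\begin{equation}\label{eq:ind}
m_{2i}=\bar m_{2i}+o(1)\quad(i<j),\qquad m_{2j}=\bar m_{2j}+Z_{2j}+o(1).
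\end{equation}
Let $\phi_i$ be the projection of $\xi^{\otimes i}$ to $\cH_i$. Then $T_i=\E\,\phi_i\otimes\phi_i\succeq0$ is the compression of $m_{2i}$ to $\cH_i$. Theorem \ref{thm:mom} now reduces to the following proposition.

\begin{prop}\label{prop:Z}
We have $Z_{2j}=o(1)$ for $1\le j<e$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
Since $Z_{2e}=0$, Proposition \ref{prop:Z} and \eqref{eq:ind} give $m_{2i}=\bar m_{2i}+o(1)$ for all $i\le e$. Taking norms proves the first assertion. Moreover, $\|T_e-\gamma_e\Id\|=o(1)$ on $\cH_e$, so $\dim\ker T_e=o(\gamma_e^{-2})=o(n^e)$. This kernel is the space of elements of $\cH_e$ vanishing on $X$, and $\dim\cH_e\sim n^e/e!$.
\end{proof}

\subsection{Nonnegative test forms}
We prove Proposition \ref{prop:Z} by induction. From now on we fix $1\le j<e$, assume \eqref{eq:ind}, and write $Z=Z_{2j}$. Note that $\|Z\|^2=\E Z(\xi)=O(1)$. The plan is to dominate $Z(\xi)^2$ by nonnegative forms that are almost harmonic.

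Let $Y_r\colon V^{\otimes(2j-r)}\to V^{\otimes r}$ be the tensor $Z$ viewed as a matrix. Its rows and columns are harmonic. With $\tr_1$ denoting the partial trace over one tensor factor, we have
\[
Y_{2j-r}=Y_r^{\top},\qquad \tr_1(Y_r^\top Y_r)=Y_{r+1}^\top Y_{r+1}.
\]
The map $\tr_1$ preserves the order $\preceq$, and satisfies $\|\tr_1C\|\le\sqrt n\|C\|$ and $\|\tr_1C\|_\op\le n\|C\|_\op$.

Call $r$ \emph{admissible} if $\max\{0,2j-e\}\le r<j$. For $K\ge1$, let $Y_{r,K}$ be obtained from $Y_r$ by deleting the singular values greater than $Kn^{-r/2}$.

\begin{lem}\label{lem:trunc}
If $r$ is admissible, then $\|Y_r-Y_{r,K}\|^2\le O(1/K)+o(1)$, uniformly in $K\geq1$.
\end{lem}

\begin{proof}
Put $k=2j-r\le e$ and $D=Y_r-Y_{r,K}=\Lambda Y_r$, where $\Lambda$ is the projection onto the deleted left singular vectors. It has rank $O(n^r/K^2)$. Since $D\in\cH_r\otimes\cH_k$ is orthogonal to $\bar m_{2j}$, \eqref{eq:ind} gives
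\[
\|D\|^2=\langle D,Z\rangle=\langle D,\E\,\Lambda\phi_r\otimes\phi_k\rangle+o(1)\|D\|.
\]
By the Cauchy--Schwarz inequality,
\[
\|\E\,\Lambda\phi_r\otimes\phi_k\|^2=\E\langle\Lambda\phi_r,\Lambda\phi_r'\rangle\langle\phi_k,\phi_k'\rangle\le\|\Lambda T_r\Lambda\|\,\|T_k\|.
\]
Here $T_k=O(1)$ by Lemma \ref{lem:bdd}. Also $T_r=\gamma_r\Id+o(1)$ by \eqref{eq:ind}, so $\|\Lambda T_r\Lambda\|\le O(1/K)+o(1)$.
\end{proof}

\begin{lem}\label{lem:small}
Let $r$ be admissible, and let $M$ be $Y_r^\top Y_r$ or $Y_rY_r^\top$. If $0\preceq C\preceq n^{r/2-1}M$ and $\|C\|_\op=O(K^2n^{1-r/2})$ with $K$ fixed, then $C=o(1)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:trunc} with truncation parameter $\sqrt n$, the eigenvalues of $M$ exceeding $n^{1-r}$ have sum $o(1)$. As $\tr C\le n^{r/2-1}\|Z\|^2$, we obtain
\[
\|C\|^2\le n^{r/2-1}\tr(CM)\le n^{r/2-1}\bigl(n^{1-r}\tr C+o(1)\|C\|_\op\bigr)=o(1).\qedhere
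\]
\end{proof}

Let $r+k=2j$. Suppose that $\Psi\colon V^{\otimes k}\to V^{\otimes r}$ has rows in $\cH_k$, with $\|\Psi\|=O(1)$ and $\|\Psi\|_\op=O(Kn^{-r/2})$. We attach to $\Psi$ the positive semidefinite operators
\[
G=n^{r/2}\Psi^\top\Psi,\qquad B=n^{-1/2}\tr_1G,
\]
and the nonnegative forms $g(y)=G(y)=n^{r/2}\|\Psi y^{\otimes k}\|^2$ and $b(y)=B(y)$, of degrees $2k$ and $2k-2$. Then
\begin{equation}\label{eq:g}
\begin{gathered}
g(\xi)\ge\Psi(\xi)^2,\qquad \|B\|\le\|G\|=O(K),\qquad\|B\|_\op=O(K^2n^{(1-r)/2}),\\
\delta g=2k^2b,\qquad \delta b=2(k-1)^2n^{-1/2}(\tr_1B)(y).
\end{gathered}
\end{equation}
The first inequality holds because $\|\xi^{\otimes r}\|^2=n^{r/2}$. The last two identities follow from $\Delta(h^2)=2|\nabla h|^2$ for harmonic $h$.

For $j<k\le\min\{2j,e\}$, let $g_k$ and $b_k$ be the forms attached to $\Psi_k=Y_{2j-k,K}$.

\begin{lem}\label{lem:g}
We have $\delta b_k=o(1)$. If $k\ge j+2$, then also $b_k=o(1)$ and $\delta g_k=o(1)$.
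\end{lem}

\begin{proof}
With $r=2j-k$ we have $B\preceq n^{(r-1)/2}Y_{r+1}^\top Y_{r+1}$. If $k\ge j+2$, then $r+1$ is admissible, and Lemma \ref{lem:small} gives $B=o(1)$. If $k=j+1$, then $r=j-1$ and
\[
n^{-1/2}\tr_1B\preceq n^{r/2-1}Y_{j+1}^\top Y_{j+1}=n^{r/2-1}Y_rY_r^\top .
\]
So Lemma \ref{lem:small} applies to $n^{-1/2}\tr_1B$. In both cases \eqref{eq:g} finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Z}}
We must show that $Z=o(1)$. There are four cases.

\medskip\noindent\emph{Case 1: $j=1$.}
By \eqref{eq:leib}, $\delta(Z^e)=o(1)$. Lemma \ref{lem:bdd} gives $\E Z(\xi)^e=o(1)$. As $e$ is even, $\|Z\|^2=\E Z(\xi)=o(1)$.

\medskip\noindent\emph{Case 2: $j+2\le e\le2j$.}
Lemmas \ref{lem:bdd} and \ref{lem:g} give $\E\Psi_e(\xi)^2\le\E g_e(\xi)=o(1)$. By Lemma \ref{lem:trunc},
\[
\|Z\|^2=\E\Psi_e(\xi)+\langle m_{2j},Z-\Psi_e\rangle=O(K^{-1/2})+o(1),
\]
and $K$ is arbitrary.

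\medskip\noindent\emph{Case 3: $j\ge2$ and $e>2j$.}
Since $e$ is even, we can write $e=2jl+2k$ with $l\ge0$ and $j<k\le2j$. Put $h=g_k-k^2\iota b_k$. By \eqref{eq:g} and Lemma \ref{lem:g}, $\delta h=o(1)$. The form $Z^{2l}h^2$ has degree $t$, so \eqref{eq:leib} and Lemma \ref{lem:bdd} give
\[
\E\,(Z^{2l}h^2)(\xi)=o(1).
\]
If $k=j+1$, the same argument gives $\E\,(Z^{2l}b_kg_{j+2})(\xi)=o(1)$. If $k\ge j+2$, then $\E b_k(\xi)=o(1)$ by Lemma \ref{lem:g}. All these integrands are nonnegative.

Fix $\varepsilon>0$, and let $\Omega$ be the event that $|Z(\xi)|$, $|\Psi_k(\xi)|$ and $|\Psi_{j+2}(\xi)|$ are all at least $\varepsilon$. The estimates above show that $\E[1_\Omega|h(\xi)|]$ and $\E[1_\Omega b_k(\xi)]$ are $o(1)$. On $\Omega$ we have $\varepsilon^2\le g_k(\xi)=h(\xi)+k^2b_k(\xi)$, so $\Pr(\Omega)=o(1)$. Since $4j\le t$, for $i\in\{k,j+2\}$ we also have
\[
\E\,(Z-\Psi_i)(\xi)^2\le\|m_{4j}\|\,\|Z-\Psi_i\|^2\le O(1/K)+o(1).
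\]
Hence $\Pr(|Z(\xi)|\ge2\varepsilon)\le O(K^{-1}\varepsilon^{-2})+o(1)$ for every $K$. Thus $Z(\xi)\to0$ in probability. As $\E Z(\xi)^2=O(1)$, we conclude that $\|Z\|^2=\E Z(\xi)=o(1)$.

\medskip\noindent\emph{Case 4: $j\geq2$ and $e=j+1$.}
Here $j$ is odd. Put $Y=Y_j$, a symmetric operator on $V^{\otimes j}$. Fix $0<\varepsilon<1$, and let $\Pi$ be the spectral projection of $Y$ for the eigenvalues greater than $\theta=\varepsilon n^{1-j/2}$.

\smallskip\emph{Step 1.} We claim that
\begin{equation}\label{eq:ptr}
\tr_1(\Pi Y)=o(\sqrt n),\qquad\tr_1\Pi=o(n^{(j-1)/2}).
\end{equation}
On $\cH_j$ we have $Y+\gamma_j\Id+o(1)=T_j\succeq0$, and $Y$ vanishes on $\cH_j^\perp$. So the negative part $W\succeq0$ of $Y+\gamma_j\Id$ is $o(1)$. Now $0\preceq\Pi Y\preceq Y+\gamma_j\Id+W$ and $\tr_1Y=0$. Therefore $R=\tr_1(\Pi Y)$ satisfies $0\preceq R\preceq n\gamma_j\Id+\tr_1W$. Since $\tr R\le\|Z\|^2/\theta$, we get
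\[
\|R\|^2\le n\gamma_j\tr R+o(\sqrt n)\|R\|\le O(1/\varepsilon)+o(\sqrt n)\|R\|.
\]
This proves the first estimate. The second follows from $0\preceq\tr_1\Pi\preceq R/\theta$.

\smallskip\emph{Step 2.} For a $j$-subset $S$ of $\{1,\dots,2j\}$, let $\Pi_S$ denote $\Pi$ acting on the tensor factors in $S$. Fix a $(j+1)$-subset $U$. We view tensors as maps from the factors in $U$ to the other $j-1$ factors. Then $Z=Y_{j-1}$, and $j-1$ is admissible.

For distinct $S,S'\subset U$, the operator $\Pi_S\Pi_{S'}$ on the factors in $U$ has squared norm $\tr(\Pi_S\Pi_{S'})=\|\tr_1\Pi\|^2$. Hence
\[
\|\Pi_S\Pi_{S'}Z\|\le Kn^{-(j-1)/2}\|\tr_1\Pi\|+\|Y_{j-1}-Y_{j-1,K}\|
\]
for every $K$. By \eqref{eq:ptr} and Lemma \ref{lem:trunc}, $\Pi_S\Pi_{S'}Z=o(1)$. Therefore
\[
\psi=\psi_U=Z-\sum_{S\subset U}\Pi_SZ
\]
satisfies $\Pi_S\psi=o(1)$ for all $S\subset U$, and $\langle\psi,Z\rangle=\|\psi\|^2+o(1)$.

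The tensor $\psi$ is symmetric in the indices in $U$. Contracting two of these indices kills all its terms but two, and each of those two becomes $\pm R=o(\sqrt n)$. Applying \eqref{eq:iota} to each row, we see that $\psi$ is within $o(1)$ of $\psi\pi$, where $\pi$ is the projection onto $\cH_{j+1}$. Put
\[
\Psi=Y_{j-1,K}\Bigl(\Id-\sum_{S\subset U}\Pi_S\Bigr)\pi\in\cH_{j-1}\otimes\cH_{j+1}.
\]
This is $\psi\pi$ followed by an orthogonal projection on the factors outside $U$. Consequently,
\[
\begin{gathered}
\|\Psi\|=O(1),\qquad\|\Psi\|_\op=O(Kn^{-(j-1)/2}),\\
\Psi-\psi=O(K^{-1/2})+o(1),\qquad\Pi_S\Psi=o(1)\quad(S\subset U).
\end{gathered}
\]

\smallskip\emph{Step 3.} We show that $\psi$ is small. By \eqref{eq:div} and \eqref{eq:ind}, the form $m_t-\bar m_t-\binom t2\iota Z$ is divisible by $\iota$ and its image under $\delta$ is $o(1)$. By \eqref{eq:iota}, the form itself is $o(1)$. With $G,B,g$ attached to $\Psi$, it follows that
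\begin{align*}
\E g(\xi)&=\gamma_e\tr G+\tfrac12\langle Z,\delta g\rangle+o(1)\\
&=\gamma_e\tr G+e^2\tr(YB)+o(1).
\end{align*}
The first term is $O(1/n)$. For the second, $Y\preceq\theta\Id+\Pi Y\Pi$ gives
\[
\tr(YB)\le\theta\tr B+\|Z\|\,\|\Pi B\Pi\|.
\]
Here $\theta\tr B=\varepsilon\|\Psi\|^2=O(\varepsilon)$. By \eqref{eq:g}, for any $S\subset U$,
\[
\|\Pi B\Pi\|^2\le\|B\|_\op\tr(\Pi B)=O(K^2)\|\Pi_S\Psi\|^2=o(1).
\]
Thus $(\E\Psi(\xi))^2\le\E g(\xi)\le O(\varepsilon)+o(1)$. On the other hand, $\Psi\perp\bar m_{2j}$, so
\[
\E\Psi(\xi)=\langle\Psi,Z\rangle+o(1)=\|\psi\|^2+O(K^{-1/2})+o(1).
\]
Letting $n\to\infty$ and then $K\to\infty$, we obtain $\psi_U=O(\varepsilon^{1/4})+o(1)$ for every $U$.

\smallskip\emph{Step 4.} We finish with the counting argument that is classical for the intersection numbers of a Steiner system $S(j-1,j,2j)$. Write $\approx$ for equality up to $O(\varepsilon^{1/4})+o(1)$, and put $v_S=\Pi_SZ-Z/(j+1)$. By Step 3, $\sum_{S\subset U}v_S\approx0$ for every $U$.

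Fix a $j$-set $S_0$, and put $s_i=\sum_{|S\cap S_0|=i}v_S$. Summing over all $U$ with $|U\cap S_0|=i$ gives
\[
i\,s_i+(j-i+1)s_{i-1}\approx0\qquad(1\le i\le j).
\]
Hence $s_j\approx(-1)^js_0=-s_0$. But $s_j=v_{S_0}$ and $s_0=v_{S_0^c}$ are equal, because $\Pi Y=Y\Pi$. So $v_{S_0}\approx0$. Since $\Pi_{S_0}$ is an orthogonal projection, $\|v_{S_0}\|\ge\|Z\|/(j+1)$. As $\varepsilon$ is arbitrary, $Z=o(1)$. This completes the induction. \qed

\section{Proof of our relative bound}\label{sec:rel}

We keep the symbols $\xi,u,m_k,\iota$, but $X$ is no longer assumed to be a design.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Put $\mathcal E=n^2\,\E P_4^n(\langle x,x'\rangle)$. We must show that
\[
\mathcal E\ge3(\beta^{-1}-1)^2-o(1).
\]
We may assume that $\mathcal E\le12$. Then \eqref{eq:P4} shows that $\E u^4=O(1)$ and $\mathcal E=\E u^4-6\E u^2+3+o(1)$.

Let $p$ be the spectral projection of $m_2$ for the eigenvalues at most $n^{-1/4}$. We have $\tr m_2=\sqrt n$ and $\|m_2\|=O(1)$. So the other eigenvalues number $O(\sqrt n)$ and have sum $O(n^{1/4})$. Hence $\rho=|px|^2\in[0,1]$ has mean $1-o(1)$. Put
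\[
\Sigma=pm_2p,\qquad\iota_0=n^{-1/2}p,\qquad u_0=\langle p\xi,p\xi'\rangle,\qquad\tau=\|\Sigma\|^2=\E u_0^2.
\]
Using \eqref{eq:quad}, we find, up to errors $o(1)$,
\[
\begin{gathered}
\|\iota_0\cdot\Sigma\|^2=\tfrac{\tau+1}6,\qquad\langle\iota_0\cdot\Sigma,\iota_0^2\rangle=\|\iota_0^2\|^2=\tfrac13,\\
\langle m_4,\iota_0\cdot\Sigma\rangle=\E\rho\,\Sigma(\xi)=\tau,\qquad\langle m_4,\iota_0^2\rangle=\E\rho^2=1,
\end{gathered}
\]
where we used $\E\Sigma(\xi)^2\le\tau\|m_4\|=O(1)$. Therefore
\[
\|p^{\otimes4}(m_4-6\iota\cdot m_2+3\iota^2)\|^2=\E u_0^4-6\tau+3+o(1).
\]
The same computation with $\Id$ in place of $p$ gives $\mathcal E+o(1)$. A projection does not increase norms, so
\begin{equation}\label{eq:E}
\mathcal E\ge\E u_0^4-6\tau+3-o(1).
\end{equation}

Suppose that $\tau\le\beta^{-1}$. The terms with $x=x'$ give
\[
\E u_0^4-\tau^2=\E(u_0^2-\tau)^2\ge|X|^{-1}\E(n\rho^2-\tau)^2=2\beta^{-2}-o(1).
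\]
Since $\tau^2-6\tau$ decreases on $[0,3]$, \eqref{eq:E} gives $\mathcal E\ge3(\beta^{-1}-1)^2-o(1)$.

Suppose that $\tau\ge\beta^{-1}$. We have $\langle p^{\otimes4}m_4,\Sigma\cdot\Sigma\rangle=\E\Sigma(\xi)^2\ge\tau^2$. Since $\|\Sigma\|_\op=o(1)$, \eqref{eq:quad} gives $\|\Sigma\cdot\Sigma\|^2=\tau^2/3+o(1)$. By the Cauchy--Schwarz inequality, $\E u_0^4\ge3\tau^2-o(1)$. Now \eqref{eq:E} gives $\mathcal E\ge3(\tau-1)^2-o(1)$, which suffices.

For sharpness, embed the set $X_d$ of Section \ref{sec:four} in $\R^n$ with $n=\lceil d/\beta\rceil$. By \eqref{eq:mub}, $\mathcal E\to3\beta^{-2}-6\beta^{-1}+3$ as $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rel}]
Enlarging $n$, we may assume that $n\alpha^2\to3$. Suppose that, along a subsequence, $|X|\ge\beta^2n^2/2$ with $\beta\in(1/3,1]$ fixed. By averaging, we may pass to a subset of $\lfloor\beta^2n^2/2\rfloor$ points that still satisfies the hypothesis. On pairs of distinct points, $u^2\to3$ in mean square. So \eqref{eq:P4} gives
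\[
\frac1{|X|}\sum_{x,y\in X}P_4^n(\langle x,y\rangle)\to1-3\beta^2<\frac32(1-\beta)^2,
\]
contrary to Theorem \ref{thm:energy}. Hence $|X|\le(1/18+o(1))n^2=(1/2+o(1))\alpha^{-4}$. The sets $X_d$ with $\alpha=d^{-1/2}$ show that $1/2$ is best possible, since only a fraction $O(1/d)$ of their pairs are orthogonal.
\end{proof}

\begin{rem}\label{rem:end}
The parity of $e$ is essential in Theorem \ref{thm:mom}. Let $e\ge3$ be odd, and place a spherical $2e$-design in each summand of $\R^n=\R^{n/2}\oplus\R^{n/2}$, using the same design twice. Then $F$ is a multiple of $|y_1|^{2e}+|y_2|^{2e}$, so the union has harmonic index $2e$ by \eqref{eq:div}. However, $\E\langle x,x'\rangle^4\sim6/n^2$, and the restriction map has rank at most $(2^{1-e}+o(1))n^e/e!$.

We do not know whether $A(n,2e)\ge(2^{1-e}-o(1))n^e/e!$ for odd $e$. We also leave open whether $A(n,4)\sim n^2/2$ through all dimensions, and whether Theorem \ref{thm:all} is sharp for $t\ge8$.
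\end{rem}

\end{document}
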